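\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PG}{{\rm PG}}
\newcommand{\LL}{{\cal L}}
\newcommand{\TT}{{\cal T}}
\newcommand{\Sp}{{\cal S}}
\newcommand{\FF}{{\cal F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{remark}[Th]{Remark}

\title{Intriguing sets in Grassmann graphs of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\parindent0ex
\parskip1.5ex

\maketitle

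\begin{abstract}
We classify the non-tight intriguing sets of the Grassmann graph of planes of $\PG(n,q)$ for every $q$ and all sufficiently large $n$. They are built from line spreads and three types of line complexes, one of which seems to be new. None exists for even $n$, which answers a question of De Winter and Metsch in large dimension. For subspaces of any fixed dimension and large $n$, we prove that every non-tight intriguing set belongs to the second smallest eigenvalue.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a connected regular graph. A set $\LL$ of vertices is \textsl{intriguing} \cite{DeBruyn} if the number of neighbours that a vertex has in $\LL$ is a constant $x'$ on $\LL$ and a constant $x$ outside $\LL$. We always exclude the empty set and the set of all vertices. Then $x'-x$ is an eigenvalue of $\Gamma$ other than the valency, and the characteristic vector of $\LL$ differs by a constant from an eigenvector for it. The set is \textsl{tight} if this eigenvalue is the largest or the smallest one apart from the valency. Intriguing sets are also studied under the names perfect $2$-colorings, equitable $2$-partitions, and completely regular codes of covering radius one.

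Let $V=\F_q^N$ with $N\ge 2k\ge4$. The vertices of the Grassmann graph $J_q(N,k)$ are the $k$-dimensional subspaces of $V$, and two are adjacent if they meet in dimension $k-1$. Thus $J_q(N,3)$ is the graph of planes of $\PG(N-1,q)$. With $[j]:=(q^j-1)/(q-1)$, the eigenvalues in decreasing order are \cite[Theorem 9.3.3]{BCN}
\[
\lambda_d=q^{d+1}[k-d][N-k-d]-[d],\qquad 0\le d\le k.
\]
For large $N$ the tight sets are understood. Those for $\lambda_1$ are the Cameron--Liebler sets, which Ihringer \cite{Ihringer} classified. Those for $\lambda_k$ are the subspace designs of strength $k-1$, whose existence was settled by Keevash, Sah and Sawhney \cite{KSS}.

The study of the other eigenvalues was begun by De Winter and Metsch \cite{DWM}. They obtained non-tight intriguing sets of planes from line spreads and from the polar space $W(5,q)$, and proved that the spread examples are the smallest ones for even $N\ge10$. They asked whether there are examples for odd $N$, that is, in even projective dimension, and what happens for $k>3$. De Beule, D'haeseleer, Ihringer and Mannaert \cite{DDIM} gave examples for $k=3$ from symplectic and quadratic forms. Mogilnykh \cite{Mogilnykh} found further ones in $J_2(6,3)$ and showed that $q$-Steiner systems yield examples for $\lambda_{k-1}$. Recently Filmus and Ihringer \cite[Theorem 1.11]{FI} proved that, for fixed $q$ and $d\ge2$, the eigenvalue $\lambda_d$ does not occur when $k$ exceeds a very large constant $k_0(q,d)$. In the Johnson graphs, the intriguing sets for the second eigenvalue have been classified \cite{GG,EGGV,Vorobev}.

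Our first result is a classification for planes. The three types of complexes that appear in it are sets of lines, and they are defined in Section \ref{SecEx}.

\begin{Th}\label{Main}
For every prime power $q$ there is an $N_0$ such that the following holds for $N\ge N_0$. A set $\LL$ of planes of $\PG(N-1,q)$ is a non-tight intriguing set if and only if $N$ is even and $\LL$ or its complement is one of the following.
\begin{enumerate}
\item The set of planes that contain a line of a line spread $\Sp$.
\item The set of planes all of whose lines belong to $\TT$, where $\TT$ is a symplectic complex, an orthogonal complex ($q$ odd), or a parabolic complex ($q$ even).
\item The union of a set as in {\rm(a)} and a set as in {\rm(b)} with $\Sp\cap\TT=\emptyset$.
\end{enumerate}
\end{Th}

The values of $x$ are $(q+1)[3]$, $(q+1)[N-4]$ and the sum of these two numbers. Our second result determines which eigenvalues can occur for an arbitrary $k$.

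\begin{Th}\label{Main2}
For every prime power $q$ and every $k\ge3$ there are $N_0$ and $c>0$ such that the following holds for $N\ge N_0$. Let $\LL$ be an intriguing set of $J_q(N,k)$ for the eigenvalue $\lambda_d$.
\begin{enumerate}
\item We have $d\in\{1,k-1,k\}$.
\item If $d=k-1$ and $|\LL|<c\gauss Nk$, then $\LL$ consists of the $k$-spaces that contain a block of a $q$-Steiner system $S_q(k-2,k-1,N)$.
\end{enumerate}
\end{Th}

Part (a) is best possible, since by \cite{KSS} and \cite{Mogilnykh} each of the three values occurs for infinitely many $N$. So in large dimension the exact threshold for non-existence is $k\ge d+2$. Together with the theorem of Filmus and Ihringer this gives the following.

\begin{Co}
For fixed $q$ and $d\ge2$, only finitely many graphs $J_q(N,k)$ with $d+2\le k\le N/2$ have an intriguing set for $\lambda_d$. In particular, apart from finitely many graphs for each $q$, Theorem \ref{Main} lists all intriguing sets for $\lambda_2$ in Grassmann graphs of diameter at least three.
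\end{Co}

Our proofs use two Ramsey-type theorems, so $N_0$ is very large. The idea of applying Ramsey theory to the weights of a Boolean function comes from \cite{Ihringer}, and the density Hales--Jewett theorem was brought into this area in \cite{FI}. The proofs of Theorems \ref{Main} and \ref{Main2} use no result of these two papers.

From now on all dimensions are vector space dimensions. Points, lines, planes and solids are the subspaces of dimension $1$, $2$, $3$ and $4$. We write $\gauss nk$ for the Gaussian coefficient and $p$ for the characteristic of $\F_q$.

Section \ref{SecEx} describes the examples. Section \ref{SecGen} treats sparse sets and provides the main tool for dense ones. Sections \ref{SecThree} and \ref{SecTwo} prove Theorem \ref{Main2} and reduce Theorem \ref{Main} to a problem on sets of lines, which is solved in Section \ref{SecCx}.

\section{Examples}\label{SecEx}

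For $1\le d\le k$, the eigenspace of $\lambda_d$ consists of the functions $K\mapsto\sum_{D\subseteq K}u(D)$, where $u$ is a real function on $d$-spaces such that
\begin{equation}\label{harm}
\sum_{D\supseteq Y}u(D)=0\quad\text{for every $(d-1)$-space }Y;
\end{equation}
see \cite{Delsarte}. Hence a non-empty proper set of $k$-spaces is intriguing for $\lambda_d$ if and only if its characteristic function has the form $K\mapsto\sum_{D\subseteq K}\omega(D)$, where $\sum_{D\supseteq Y}\omega(D)$ is the same for all $(d-1)$-spaces $Y$.

\begin{Ex}[\cite{DWM,Mogilnykh}]\label{ExSteiner}
Let $\Sp$ be a $q$-Steiner system $S_q(k-2,k-1,N)$, that is, a set of $(k-1)$-spaces, called blocks, covering every $(k-2)$-space exactly once. No $k$-space contains two blocks. Taking $\omega=1_\Sp$, we see that the $k$-spaces containing a block form an intriguing set for $\lambda_{k-1}$. For $k=3$ the system is a line spread, and $N$ is even.
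\end{Ex}

We call a set $\TT$ of lines a \textsl{quasi-linear complex} if it has the following two properties.
\begin{itemize}
\item[(C1)] Every plane contains exactly $q+1$ or $q^2+q+1$ lines of $\TT$.
\item[(C2)] Every point lies on exactly $[N-2]$ lines of $\TT$.
\end{itemize}
A subspace is \textsl{full} if all its lines are in $\TT$. The weight $\omega=q^{-2}(1_\TT-(q+1)/[3])$ shows that the full planes form an intriguing set for $\lambda_2$. If $\Sp$ is a line spread disjoint from $\TT$, then no full plane contains a line of $\Sp$, and $\omega+1_\Sp$ gives an intriguing set as well. So the ``if'' part of Theorem \ref{Main} follows once (C1) and (C2) are verified in the next three examples. In all of them $N$ is even.

\begin{Ex}[Symplectic complex, \cite{DWM,DDIM}]
Let $\TT$ be the set of totally isotropic lines of a non-degenerate alternating form. In a plane that is not full, these are the lines on its radical point. On a point $P$ they are the lines in $P^\perp$.
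\end{Ex}

\begin{Ex}[Orthogonal complex, \cite{DDIM}]
Let $q$ be odd and let $\TT$ be the set of lines that meet a non-singular elliptic or hyperbolic quadric in $1$ or $q+1$ points. According as the form has rank $3$, rank $2$ or rank at most $1$ on a plane, the lines of $\TT$ in that plane are the tangents of a conic, a pencil, or all lines. On a point $P$ of the quadric they are the lines in $P^\perp$. On any other point $P$ they correspond to the $[N-2]$ points of the parabolic quadric in $P^\perp$.
\end{Ex}

\begin{Ex}[Parabolic complex]\label{ExPar}
Let $q$ be even and $V=H\oplus\gen e$. Let $Q$ be a non-singular quadratic form on the odd-dimensional space $H$, and let $b$ be its polar form. Let $\TT$ consist of the lines of $H$ on which $b$ vanishes and of the lines
\[
\gen{x,e+y}\quad\text{with }x,y\in H,\ x\ne0,\ Q(x)=b(x,y)^2.
\]
Property (C1) is clear for planes of $H$. Consider a plane $\gen{\ell,e+y}$ with a line $\ell$ of $H$. If $\ell\notin\TT$, then each point of $\ell$ is on exactly one line of $\TT$ in this plane. If $\ell\in\TT$, then $x\mapsto\sqrt{Q(x)}+b(x,y)$ is linear on $\ell$. It vanishes at $1$ or $q+1$ points, and each of these contributes $q$ further lines of $\TT$. This proves (C1).

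The lines of $\TT$ on a point $\gen x$ of $H$ fill the hyperplane $\{\lambda e+y: b(x,y)=\lambda\sqrt{Q(x)}\}$. Those on $\gen{e+y}$ correspond to the $[N-2]$ points of the parabolic quadric with form $Q+b(\cdot,y)^2$. This proves (C2), and it also shows that $\TT$ is not symplectic. We have not found this example in the literature.
\end{Ex}

\begin{remark}
Case (c) of Theorem \ref{Main} occurs for every odd $q$ and every even $N$. Choose $0\ne\theta\in\F_{q^2}$ with $\theta^q=-\theta$. Write the symplectic space as $\gen{e_1,e_2}\perp V'$ with $b(e_1,e_2)=1$, where $V'$ is an $\F_{q^2}$-space on which $b={\rm Tr}(\theta h)$ for a Hermitian form $h$. For $y\in V'$ put $y^*=\pm\theta y$, where the sign depends only on $h(y,y)$ and is chosen so that $b(y,y^*)\ne-1$. For $\lambda\in\F_q$ the map $y\mapsto\lambda y+y^*$ multiplies $h(y,y)$ by $\lambda^2-\theta^2$ whatever the sign is, so it is bijective. Hence the non-isotropic lines $\gen{e_1+y,e_2+y^*}$ partition the points outside $V'$. Induction gives a spread of non-isotropic lines.
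\end{remark}

\section{General properties of intriguing sets in Grassmann graphs}\label{SecGen}

Both theorems are proved by studying a sequence of intriguing sets $\LL$ of $J_q(N,k)$ for $\lambda_d$, where $q$, $k$ and $d$ are fixed, $2\le d<k$, and $N\to\infty$. We pass to subsequences freely, and all statements are meant for large $N$. Error terms $o(1)$ are uniform in the subspaces involved. \textsl{Almost all} means a proportion $1-o(1)$, and random choices are uniform.

Let $f$ be the characteristic function of $\LL$, let $\mu=|\LL|/\gauss Nk$, and put $G=\gauss kd$. There is a function $u$ satisfying (\ref{harm}) such that
\[
f(K)=\mu+\sigma(K),\qquad\text{where }\sigma(X):=\sum_{D\subseteq X}u(D).
\]
Put $\omega=u+\mu/G$, so that $f(K)=\sum_{D\subseteq K}\omega(D)$. Inside a $(k+d)$-space the incidence matrix of $d$-spaces and $k$-spaces is invertible \cite{Kantor}. Hence \emph{$\omega$ takes its values in a finite set of rational numbers that does not depend on $N$}. In particular $u$ is bounded. Let $s$ be the mean of $u^2$.

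\begin{Le}\label{basic}
Let $X$ be a subspace of $V$ of dimension at most $k$.
\begin{enumerate}
\item If $Y\subseteq X$ and $\dim Y<d$, then the mean of $u$ over the $d$-spaces $D$ with $D\cap X=Y$ is $o(1)$.
\item Among the $k$-spaces on $X$, the members of $\LL$ have proportion $\mu+\sigma(X)+o(1)$.
\item Let $D\ne D'$ be $d$-subspaces of a space $A$, and let $\varphi:A\to V$ be a random linear injection. Then $\E\,u(\varphi D)u(\varphi D')=o(1)$. In particular $\mu(1-\mu)=Gs+o(1)$.
\end{enumerate}
\end{Le}
\begin{proof}
By (\ref{harm}) the mean of $u$ over all $d$-spaces on $Y$ is zero, and almost all of these meet $X$ only in $Y$. This gives (a). For (b), sort the $d$-subspaces of a random $k$-space on $X$ by their intersection with $X$ and apply (a). For (c), fix $\varphi$ on $D$ and apply (a) with $X=\varphi D$ and $Y=\varphi(D\cap D')$. The last assertion follows by computing the variance of $f$.
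\end{proof}

\begin{Le}\label{sparse}
If $\mu\to0$, then $k=d+1$ and $\LL$ is as in Example \ref{ExSteiner}.
\end{Le}
\begin{proof}
Lemma \ref{basic}(b) gives $\omega\ge-o(1)$. As the values of $\omega$ lie in a fixed finite set, $\omega\ge0$. Let $D$ be a $d$-space and $K$ a random $k$-space on $D$. By Lemma \ref{basic}(a), the total weight of the other $d$-subspaces of $K$ has expectation $o(1)$, so it is zero for some $K$. Therefore $\omega(D)=f(K)\in\{0,1\}$.

Call the $d$-spaces of weight $1$ blocks. Every $(d-1)$-space lies in the same positive number of blocks, and no $k$-space contains two blocks. Since $k>d$, this number is one. A $(d-2)$-space lies in at least two blocks, and two such blocks span a space of dimension at most $d+2$. Hence $k=d+1$.
\end{proof}

This proves Theorem \ref{Main2}(b), and by taking complements it also covers the case $\mu\to1$. From now on we assume that \emph{$\mu$ is bounded away from $0$ and $1$}.

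The next lemma says that almost every local pattern of weights also occurs as the base of a cone. Let $A=\F_q^a$ with $a\ge k$, let $B=\F_q^k$, and let $\pr:A\oplus B\to A$ be the projection. We call a linear injection $\varphi:A\to V$ \textsl{good} if there are a linear injection $\iota:A\oplus B\to V$ and a function $U$ on the subspaces of $A$ of dimension at most $d$ such that
\begin{align*}
u(\iota D)&=U(\pr D)&&\text{for all $d$-spaces }D\subseteq A\oplus B,\\
u(\varphi D)&=U(D)&&\text{for all $d$-spaces }D\subseteq A.
\end{align*}

We use two well-known theorems. The multidimensional density Hales--Jewett theorem \cite{FK,Polymath} states that, for a fixed alphabet, fixed $m$ and large $N$, every set of words of length $N$ of a fixed positive density contains an $m$-dimensional combinatorial subspace. The theorem of Graham, Leeb and Rothschild \cite{GLR} states that, if the $j$-subspaces of $\F_q^m$ are coloured with a fixed number of colours and $m$ is large, then there is a subspace of any prescribed dimension all of whose $j$-subspaces have the same colour.

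\begin{Le}\label{cone}
For fixed $a$, almost all linear injections $A\to V$ are good.
\end{Le}
\begin{proof}
Call the function $D\mapsto\omega(\varphi D)$ the type of $\varphi$. There are boundedly many types, and whether $\varphi$ is good depends only on its type. So it suffices to show that the injections of a given type are good if their density in $\Hom(A,V)=(A^*)^N$ is bounded away from zero.

Let $m$ be a large constant. These injections include an $m$-dimensional combinatorial subspace. It has the form $\varphi+\Hom(A,W)$, where $W$ is spanned by the characteristic vectors of the $m$ sets of variable coordinates. All its members are injective, so $\varphi(A)\cap W=0$. We identify $A$ with $\varphi(A)$. Then every $d$-space of $A\oplus W$ that meets $W$ trivially has the same weight as its projection to $A$.

Fix coordinates in $W$. For a subspace $E\subseteq W$ of dimension at least $a$, let $\pi_E:E\to\F_q^a=A$ read off the coordinates at the first $a$ pivot positions of the echelon form of $E$. Put $\iota_E(x)=\pi_E(x)+x\in A\oplus W$. If $E'\subseteq E$ and $\pi_E(E')=A$, then $E'$ and $E$ have the same first $a$ pivots, so $\pi_{E'}$ and $\iota_{E'}$ are restrictions of $\pi_E$ and $\iota_E$.

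For $0\le j\le d$, colour each $(a+j)$-space $E'\subseteq W$ by the function $Y\mapsto u(\iota_{E'}\pi_{E'}^{-1}Y)$ on the $(d-j)$-subspaces $Y$ of $A$. Applying the theorem of Graham, Leeb and Rothschild $d+1$ times, we find an $(a+k)$-space $E$ on which all these colourings are constant. Let $D$ be a $d$-subspace of $E$, and put $Y=\pi_E(D)$ and $j=d-\dim Y$. Extend $D$ to an $(a+j)$-space $E'\subseteq E$ with $\pi_E(E')=A$. Then $D=\pi_{E'}^{-1}Y$, so $u(\iota_ED)$ depends only on $Y$. Call this value $U(Y)$. If $j=0$, then $\iota_ED$ meets $W$ trivially, so $U(Y)=u(\varphi Y)$. Finally identify $E$ with $A\oplus B$ in such a way that $\pi_E=\pr$.
\end{proof}

From now on we let $a$ tend to infinity so slowly that almost all $\varphi$ are still good. For each good $\varphi$ we fix $\iota$ and $U$, and regard $A\oplus B$ as a subspace of $V$ by means of $\iota$. For $X\subseteq A\oplus B$ the number $\sigma(X)$ then depends only on $\pr X$ and $\dim X$.

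\section{The case $d\ge3$}\label{SecThree}

In this section we assume that $d\ge3$ and $k\ge d+2$, and we derive a contradiction. Fix a point $P_0$ of $B$. For $Y\subseteq A$ put
\begin{equation}\label{plus}
\sigma^+(Y):=\sigma(Y\oplus P_0)=q^d\sigma(Y)+\sum_{Z\subseteq Y,\ \dim Z=d-1}U(Z).
\end{equation}
The factor $q^d$ forces $\sigma^+$ to have a large variance. We will see that this is incompatible with Lemma \ref{basic}(b).

\begin{Le}\label{var}
Let $\varphi$ be a random good injection, and let $Y\subseteq X$ be a random flag of $A$ of fixed dimensions $d\le j=\dim Y\le\dim X\le k$. Up to errors $o(1)$ we have $\E\,\sigma(X)=0$ and
\[
\E\,\sigma(X)\sigma^+(Y)=q^d\gauss jd s,\qquad \Var\sigma^+(Y)\ge q^{2d}\gauss jd s.
\]
\end{Le}
\begin{proof}
Conditioning on $\varphi$ being good changes expectations of bounded quantities by $o(1)$. So $\E\,\sigma(X)=o(1)$, and Lemma \ref{basic}(c) gives $\E\,\sigma(X)\sigma(Y)=\gauss jd s+o(1)$.

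The contribution of the last sum in (\ref{plus}) to $\E\,\sigma(X)\sigma^+(Y)$ is a bounded linear combination of terms $\E\,U(Z)u(\varphi D)$, where $(Z,D)$ is a random pair in $A$ with $\dim(Z\cap D)$ prescribed. For fixed $Z$, the number of choices for $D$ tends to infinity. By Lemma \ref{basic}(c), the average of $u(\varphi D)$ over these choices has mean square $o(1)$. Since $U$ is bounded, each term is $o(1)$. This proves the equation. The inequality follows from the case $X=Y$ and $\Var(\sigma^+(Y)-q^d\sigma(Y))\ge0$.
\end{proof}

We may assume that $\mu\le\frac12$. Put
\[
\eps=\frac{[k-d]}{[k]},\qquad \nu=\mu+\eps(1-\mu),\qquad \alpha=\frac\mu\nu,\qquad \kappa=\frac{q^d[k-1-d]}{[k-1]}.
\]
Then $\eps<\frac18$, $q^d\eps=1-[d]/[k]>\frac34$ and $\kappa=1-[d]/[k-1]>\frac12$. We pass to a subsequence on which all quantities below converge, and we omit the terms $o(1)$. Note that $\alpha>0$. By Lemma \ref{basic}(c),
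\begin{equation}\label{norms}
\gauss{k-1}d s=\eps\mu(1-\mu)=\nu^2\alpha(1-\alpha),\qquad q^d\gauss{k-2}d s=\kappa\nu^2\alpha(1-\alpha).
\end{equation}

\begin{Le}\label{half}
We have $\alpha\le\frac12$.
\end{Le}
\begin{proof}
For $\dim X=k-1$ we have $\mu+\sigma^+(X)\in\{0,1\}$. So Lemma \ref{var} gives $q^{2d}\eps\mu(1-\mu)\le\frac14$. If $\alpha>\frac12$, then $\eps/(1+\eps)<\mu\le\frac12$ and hence $\mu(1-\mu)>\eps/(1+\eps)^2$. This yields $q^d\eps/(1+\eps)<\frac12$, whereas the left hand side exceeds $\frac23$.
\end{proof}

For a $(k-1)$-space $X$ of $A\oplus B$ put $g(X)=(\mu+\sigma(X))/\nu$. By Lemma \ref{basic}(b) we have $g\ge0$. A $d$-subspace of a $k$-space $K$ lies in a proportion $\eps$ of the hyperplanes of $K$. Hence the mean of $g$ over these hyperplanes is $(\mu+\eps\sigma(K))/\nu$, which equals $1$ if $K\in\LL$ and $(1-\eps)\alpha$ otherwise.

Let $\varphi$ and $Y\subset X$ be random as in Lemma \ref{var}, with $\dim Y=k-2$ and $\dim X=k-1$. Put $\xi=g(X)$, $\eta=g(Y\oplus P_0)$, $\beta=\E\,\eta$ and $\Delta=q+\frac32\kappa$.

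\begin{Le}\label{two}
We have $q^d\kappa\,\alpha(1-\alpha)\le\beta(\frac43-\beta)$ and $\beta\le\alpha(\Delta+\frac32\beta)$.
\end{Le}
\begin{proof}
Let $\ell$ be a line of $B$. The hyperplanes of $Y\oplus\ell$ that do not contain $\ell$ project onto $Y$, so $g$ takes the value $\eta$ on them. Their proportion is $1-[k-2]/[k]>\frac34$. Hence $0\le\eta\le\frac43$, and so $\Var\eta\le\beta(\frac43-\beta)$. Lemma \ref{var} and (\ref{norms}) now give the first inequality.

Let $\bar\eta$ be the mean of $\eta$ for fixed $\varphi$ and $X$, and put $\rho=[k-1]/[k]<\frac12$. The mean of $g$ over the hyperplanes of $X\oplus P_0$ is $(1-\rho)\xi+\rho\bar\eta$. If this equals $(1-\eps)\alpha$, then $\bar\eta\le(1-\eps)\alpha/\rho\le q\alpha$. If it equals $1$, then $\xi\ge(1-\frac43\rho)/(1-\rho)\ge\frac23$. In both cases $\bar\eta\le q\alpha+\frac32\xi\bar\eta$. By Lemma \ref{var} and (\ref{norms}),
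\[
\E\,\xi\bar\eta=\E\,\xi\eta=\alpha\beta+\kappa\alpha(1-\alpha).
\]
Taking expectations gives the second inequality.
\end{proof}

By the first inequality, $0<\beta<\frac43$. By the second one and Lemma \ref{half}, the number $\alpha_0=\beta/(\Delta+\frac32\beta)$ satisfies $\alpha_0\le\alpha\le\frac12$. So $\alpha(1-\alpha)\ge\alpha_0(1-\alpha_0)\ge\alpha_0(1-\beta/\Delta)$, and the first inequality yields
\[
q^d\kappa\,(1-\beta/\Delta)\le(\tfrac43-\beta)(\Delta+\tfrac32\beta).
\]
From $\kappa>\frac12$ and $11q^d-24\ge32q$ we get $q^d\kappa\ge\frac{16}{11}\Delta$ and $\Delta\ge\frac{11}4$. Hence
\[
\tfrac{16}{11}(\Delta-\beta)\le\tfrac43\Delta-\tfrac34\beta-\tfrac32\beta^2,
\]
that is, $\frac4{33}\Delta-\frac{31}{44}\beta+\frac32\beta^2\le0$. But the left hand side is at least $\frac13-\beta+\frac32\beta^2$, which is positive. This contradiction proves Theorem \ref{Main2}(a) for $d\ge3$.

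\section{The case $d=2$}\label{SecTwo}

Now let $d=2$ and $k\ge3$. We show that $k=3$ and that $\LL$ comes from a quasi-linear complex. We begin with a lemma on solids.

\begin{Le}\label{solid}
Let $\TT$ be a set of lines of a solid that satisfies {\rm(C1)}. If the solid is not full, then it has at most $q+1$ full planes and at least $q^4$ lines outside $\TT$.
\end{Le}
\begin{proof}
Let $m$ be the number of full planes. Then $(q+1)|\TT|=(q+1)[4]+q^2m$, so $q+1$ divides $m$. A plane $\pi$ that is not full meets each full plane in one of its $q+1$ lines of $\TT$. Hence $m\le q(q+1)$, and at least $m^2/(q+1)-m$ ordered pairs of distinct full planes meet in a line of $\pi$. There are at least $q^3+1$ such planes $\pi$, and each pair is counted for at most $q-1$ of them. If $m>0$, it follows that
\[
(q^2-q+1)(m-q-1)\le(q-1)(m-1).
\]
For $m\ge2q+2$ this would give $q^2-q+1<2(q-1)$, which is false. So $m\le q+1$ and $|\TT|\le[4]+q^2=\gauss42-q^4$.
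\end{proof}

Put $M=q^{2(k-2)}$ and $z=M\omega$. The mean of $z$ over the lines on any point is $\zeta:=M\mu/G$, which is bounded away from zero. Lemma \ref{basic}(b),(c) gives
\begin{equation}\label{zfacts}
z(\ell)-\zeta\le M-G\zeta+o(1)\ \text{ for all lines }\ell,\qquad \Var z=\zeta(M-G\zeta)+o(1).
\end{equation}
By (\ref{harm}), the sum of $u$ over the lines that meet $\ell$ in a point is $-(q+1)u(\ell)$, and its sum over the lines skew to $\ell$ is $qu(\ell)$. So the number of members of $\LL$ on $\ell$ is a constant plus
\[
\left(\gauss{N-2}{k-2}-(q+1)\gauss{N-3}{k-3}+q\gauss{N-4}{k-4}\right)u(\ell)=\gauss{N-4}{k-2}Mu(\ell).
\]
Therefore \emph{the differences of the values of $z$ have denominators prime to $q$}.

\begin{Le}\label{generic}
We have $k=3$. After possibly replacing $\LL$ by its complement, there is a function $t$ on lines, with values in a finite set independent of $N$, that has the following properties.
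\begin{enumerate}
\item $\sum_{\ell\subset\pi}t(\ell)=q+1+q^2f(\pi)$ for every plane $\pi$.
\item All values of $t$ are non-negative rational numbers with denominators prime to $q$, and $t(\ell)\in\{0,1\}$ for almost all $\ell$.
\item The mean of $t$ over the lines on a point does not depend on the point and equals $1/q+o(1)$.
\end{enumerate}
\end{Le}
\begin{proof}
We choose a good $\varphi$ with two further properties. First, each value of $z$ has the same frequency on the lines of $A$ as on the lines of $V$, up to $o(1)$. Second, for almost all points $P$ of $A$, the mean of $z$ over the lines of $A$ on $P$ is $\zeta+o(1)$. Almost all $\varphi$ have these properties by Chebyshev's inequality. For the first, note that almost all pairs of lines of $A$ are skew, and that the images of skew lines are asymptotically independent. For the second, use Lemma \ref{basic}(c). We again omit the terms $o(1)$.

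For $X\subseteq A$ with $\dim X\le3$, let $F(X)\in\{0,1\}$ be the value of $f$ on the $k$-spaces of $A\oplus B$ with projection $X$. By taking the complement if necessary, we may assume that $F(0)=0$. Then the lines of $B$ have weight zero, so all values of $z$ have denominators prime to $q$.

A $k$-space with a $j$-dimensional projection $X$ has $q^{2(k-j)}$ lines above each line of $X$ and $q^{k-j-1}[k-j]$ lines above each point of $X$. The case $j=1$ shows that the lines above a point $P$ have weight $\omega=F(P)/(q^{k-2}[k-1])$. The case $j=2$ then gives
\[
z(\ell)=F(\ell)-\frac\gamma q\sum_{P\in\ell}F(P)\quad\text{for }\ell\subset A,\qquad\text{where }\gamma=\frac{[k-2]}{[k-1]}\ge\frac1{q+1}.
\]
Hence $q$ divides $\sum_{P\in\ell}F(P)$. So every line of $A$ has $1$ or $q+1$ points with $F(P)=0$, and these points form a subspace $H$ of codimension at most one in $A$. On the lines of $H$ we have $z\in\{0,1\}$, and on the other lines of $A$ we have $z\in\{-\gamma,1-\gamma\}$. The case $j=3$ shows that every plane of $H$ has $0$ or $q^2$ lines with $z=1$.

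Suppose that $H\ne A$. Averaging over the points outside $H$ shows that $z$ has mean $\zeta$ on the lines not in $H$, and hence also on the lines of $H$. In particular $H$ has a line $\ell$ with $z(\ell)=1$. Then (\ref{zfacts}) gives
\[
\zeta(1-\zeta)\le\Var z=q^{-2}\zeta(1-\zeta)+(1-q^{-2})(\zeta+\gamma)(1-\zeta-\gamma),
\]
so $\zeta\le\frac12(1-\gamma)$. On the other hand, Lemma \ref{solid} shows that each solid of $H$ on $\ell$ has at least $q^4$ lines with $z=1$. Exactly $1+(q+1)(q^2-1)$ of them are not skew to $\ell$. The solid has $q^4$ lines skew to $\ell$, and almost all lines of $H$ are skew to $\ell$. Hence $\zeta\ge(1-q^{-1})(1-q^{-2})$. For $q=2$ we obtain $\frac38\le\zeta\le\frac13$, and for $q\ge3$ we obtain $\frac{16}{27}\le\zeta\le\frac12$. Both are absurd.

So $H=A$, and $z\in\{0,1\}$ on almost all lines of $V$. Now (\ref{zfacts}) gives $M-G\zeta=1-\zeta$ and $z\le1$. The mean of $z(\ell)z(\ell')$ over the pairs of distinct concurrent lines of $A$ is $\zeta^2$ when computed point by point, and $\zeta(q^2-1)/(q^2+q)$ when computed plane by plane. Hence $\zeta=1-1/q$. Together with $M-G\zeta=1-\zeta$ this gives $\gauss k2=[2k-3]$. For $k\ge4$ this is false, since $\gauss k2$ is a polynomial in $q$ of degree $2k-4$ whose coefficients are positive integers, not all equal to $1$. So $k=3$. Put $t=1-z$ and then replace $\LL$ by its complement.
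\end{proof}

This completes the proof of Theorem \ref{Main2}. To pass from almost all lines to all lines we reduce $t$ modulo $p$. Define $c:V\times V\to\F_p$ by $c(x,y)=t(\gen{x,y})\bmod p$ if $x$ and $y$ are independent, and by $c(x,y)=1$ otherwise.

\begin{Le}\label{poly}
Let $t$ be any rational function on lines, with denominators prime to $q$, whose sum over each plane is $q+1$ or $q^2+q+1$. Then $c$ is a polynomial function over $\F_q$ whose degree is bounded in terms of $q$.
\end{Le}
\begin{proof}
Consider a solid and a point $P=\gen x$ in it. Let $t_1$ be the sum of $t$ over the lines of the solid on $P$, and $t_2$ the sum over its other lines. Summing over the $q^3$ planes not on $P$ gives $qt_2\equiv0\pmod{q^2}$. Summing over the planes on $P$ gives $(q+1)t_1+t_2\equiv1\pmod q$. Hence $t_1\equiv1\pmod p$.

The function $h(y)=1-c(x,y)$ is defined on $V/P$, vanishes at $0$ and is invariant under non-zero scalars. We have just shown that its sum over every $3$-dimensional subspace is zero. Summing over hyperplanes gives the same for $4$-dimensional subspaces, and hence for affine $3$-flats. Therefore
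\begin{equation}\label{flat}
\sum_{\lambda\in\F_q^3}h(y_0+\lambda_1y_1+\lambda_2y_2+\lambda_3y_3)=0\quad\text{for all }y_0,\dots,y_3\in V;
\end{equation}
if $y_1,y_2,y_3$ are dependent modulo $P$, this holds because each term is repeated a multiple of $q$ times.

We finish with the standard extraction of monomials; compare \cite{KS}. The functions $V\to\F_q$ that satisfy (\ref{flat}) form a vector space closed under affine substitutions. Write them as reduced polynomials in $X_1,\dots,X_N$. The substitutions $X_i\mapsto\lambda X_i$ with $\lambda\in\F_q$ show that this space contains all monomials of its members. Using $X_i\mapsto X_i+1$ and Lucas' theorem, we can replace an exponent in such a monomial by $0$, or by any power of $p$ that occurs in its base $p$ expansion. So a monomial with at least $3(q-1)\log_pq$ variables would lead to $(X_1\cdots X_{3(q-1)})^{p^j}$ for some $j$. Identifying variables, we would obtain the function $(X_1X_2X_3)^{q-1}$, which violates (\ref{flat}). Thus $c$ has bounded degree in $y$ for every $x$. As $c$ is symmetric, its total degree is bounded.
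\end{proof}

A non-zero reduced polynomial of degree $r$ is non-zero on a proportion at least $q^{-r}$ of its domain. Any function of boundedly many polynomials of bounded degree has bounded degree. This gives the following principle.
\begin{itemize}
\item[(P)] If a fixed condition on the values of $c$ at pairs of linear combinations of $x,y,y'$ holds for almost all triples $(x,y,y')$, then it holds for all triples. The same is true when $x$ is held fixed.
\end{itemize}

\begin{Le}\label{exact}
The function of Lemma \ref{generic} has the form $t=1_\TT+q^2\,1_\Sp$, where $\TT$ is a quasi-linear complex and $\Sp$ is empty or a line spread disjoint from $\TT$.
\end{Le}
\begin{proof}
Let $\TT$ be the set of lines with $c=1$. In almost all planes $t$ takes only the values $0$ and $1$. So almost all planes satisfy (C1), and by (P) all planes do. The function $w=t-1_\TT$ vanishes on almost all lines, satisfies $w\ge-1$, and has sum $0$ or $\pm q^2$ on every plane.

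Fix a point $P$, and let $r(P)$ be the number of lines of $\TT$ on $P$. In almost all planes on $P$, the function $w$ vanishes on the lines not on $P$. In such a plane the sum of $w$ over the pencil at $P$ is $0$ or $q^2$, because $q+1<q^2$. So the mean of $w$ at $P$ is at least $-o(1)$, and Lemma \ref{generic}(c) gives $r(P)/[N-1]\le1/q+o(1)$. In particular $P$ lies on a line $\ell\notin\TT$. Every plane on $\ell$ has $q+1$ lines of $\TT$, so
\begin{equation}\label{rsum}
\sum_{R\in\ell}r(R)=(q+1)[N-2].
\end{equation}
The upper bound holds for all $R\in\ell$, and therefore $r(P)/[N-1]=1/q+o(1)$. So the mean of $w$ at $P$ is $o(1)$, and almost all pencils at $P$ have sum zero. In almost all solids on $P$, all pencils at $P$ then have sum zero. The incidence matrix of $\PG(2,q)$ is invertible, so $w$ vanishes on almost all lines on $P$.

Now let $\ell$ be any line. By what we have just shown, some plane on $\ell$ has $w=0$ on all its other lines. Hence $w(\ell)\in\{0,q^2\}$, that is, $w=q^2\,1_\Sp$ for a set $\Sp$ of lines. By Lemma \ref{generic}(a), a plane that contains a line of $\Sp$ contains only one such line and is not full. So $\Sp$ is a partial spread.

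By Lemma \ref{generic}(c) there is an $r_0$ such that $r(P)=r_0-q^2$ for the points covered by $\Sp$ and $r(P)=r_0$ for the others. For $P=\gen x$, the polynomial $1-c(x,\cdot)$ has $q+(q^2-q)r(P)$ zeros. By Ax's theorem \cite{Ax}, the number of zeros of a polynomial of degree $j\ge1$ on $\F_q^N$ is divisible by $q^{\lceil N/j\rceil-1}$. So our number is divisible by $q^4$, and $r(P)$ is constant modulo $q^3$. Thus $\Sp$ covers all points or none, and (\ref{rsum}) gives (C2).

Finally, counting the lines of $\TT$ that meet a given one shows that
\begin{equation}\label{deg}
\text{every line of a quasi-linear complex lies in exactly $[N-4]$ full planes.}
\end{equation}
Hence $\Sp\cap\TT=\emptyset$.
\end{proof}

\section{Quasi-linear complexes}\label{SecCx}

By Lemmas \ref{sparse}, \ref{generic} and \ref{exact}, Theorem \ref{Main} is a consequence of the following result.

\begin{Th}\label{Cx}
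If $N$ is sufficiently large in terms of $q$ and $\TT$ is a quasi-linear complex of $\PG(N-1,q)$, then $N$ is even and $\TT$ is symplectic, orthogonal or parabolic.
\end{Th}

Lemma \ref{poly} and (P) apply to $t=1_\TT$. For a point $P$, let $C_P\subset V$ be the union of the lines of $\TT$ on $P$. It has $q^{N-1}$ vectors. We call $P$ \textsl{flat} if $C_P$ is a hyperplane, and we denote the set of flat points by $\FF$.

A subset $C$ of $V$ is \textsl{uniform} if $\E_{y\in V}1_C(y)\chi(y)=o(1)$ for all non-trivial additive characters $\chi$. We recall two standard consequences of Fourier inversion and Parseval's identity. A uniform set of density $\tau$ has density $\tau+o(1)$ in every subspace of codimension two. It contains all of $y$, $y'$ and $y+y'$ with probability $\tau^3+o(1)$, where $y,y'\in V$ are random.

\begin{Le}\label{dich}
Distinct flat points $P$ have distinct hyperplanes $C_P$. If $P$ is not flat, then $C_P$ is uniform, and so it contains no subspace of codimension two.
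\end{Le}
\begin{proof}
Let $H$ be a hyperplane. For $P\in H$, let $r_H(P)$ be the number of lines of $\TT$ in $H$ on $P$. By (C2), exactly $q^{N-2}[N-2]$ of the $[N][N-2]/(q+1)$ lines of $\TT$ are not in $H$. Hence $\sum_Pr_H(P)=[N-2]^2$. The number $n$ of lines of $\TT$ in a plane satisfies $n(n-1)=(q+1)^2n-(q+1)[3]$. Summing over the planes of $H$ gives
\begin{align*}
\sum_Pr_H(P)(r_H(P)-1)&=(q+1)[N-2]^2[N-3]-[N-1][N-2][N-3]\\
&=q[N-2][N-3]^2.
\end{align*}
Put $\delta(P)=r_H(P)-[N-3]$ and $m=q^{N-3}$. The two sums yield
\begin{equation}\label{sq}
\sum_{P\in H}\delta(P)^2=m^2.
\end{equation}
Since $\delta(P)=m$ is equivalent to $C_P=H$, this proves the first assertion.

As in (\ref{rsum}), the sum of $\delta$ over a line of $H$ that is not in $\TT$ is zero. A point $P\in H$ lies on $m-\delta(P)$ such lines. On each of them the other $q$ points contribute at least $\delta(P)^2/q$ to (\ref{sq}). Thus
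\[
(m-\delta(P))\,\delta(P)^2/q\le m^2-\delta(P)^2.
\]
If $P$ is not flat, then $\delta(P)<m$, and we get $\delta(P)^2\le2qm$.

Every non-trivial character of $V$ is induced by a character of $V/H$ for some hyperplane $H$. The corresponding Fourier coefficient of $C_P$ is $(q|C_P\cap H|-|C_P|)/((q-1)q^N)$. This is $0$ if $P\notin H$, and it is $\delta(P)/(qm)=o(1)$ if $P\in H$.
\end{proof}

\begin{Le}\label{three}
If $P$ is not flat, then every plane that contains three lines of $\TT$ on $P$ is full.
\end{Le}
\begin{proof}
For random $y,y'$, the event that $y,y',y+y'\in C_P$ has probability $q^{-3}+o(1)$. It includes the event that $\gen{P,y,y'}$ is a full plane. By (\ref{deg}), a proportion $[N-4]/[N-1]$ of the planes on $P$ is full, so the second event also has probability $q^{-3}+o(1)$. Hence, for almost all $y,y'$, the first event implies that $c=1$ on all pairs from $\gen{P,y,y'}$. By (P) this holds for all $y,y'$.
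\end{proof}

\begin{Le}\label{one}
A line $\ell\in\TT$ has exactly $1$ or $q+1$ flat points. In the second case the hyperplanes $C_P$ with $P\in\ell$ form a pencil.
\end{Le}
\begin{proof}
Let $E$ be the union of the full planes on $\ell$. By (\ref{deg}) it has $q^{N-2}$ vectors. Counting the lines of $\TT$ in $\gen{\ell,y}$ gives
\[
q+q^2\,1_E(y)=\frac1q\sum_{P\in\ell}\ \sum_{x\in\ell}1_{C_P}(y+x),
\]
where $x$ runs over the vectors of $\ell$. This also holds for $y\in\ell$.

Suppose that $\ell$ has no flat point. Then $E$ is uniform, so $y,y',y+y'\in E$ has probability $q^{-6}+o(1)$. A full plane meets $[3]([N-4]-1)$ full planes in a line. By Lemma \ref{solid}, each of the $[N-3]$ solids on it contains at most $q$ of these, unless the solid is full, in which case it contains $q[3]$. It follows that at least $[N-6]$ of the solids are full. So $\gen{\ell,y,y'}$ is a full solid with probability at least $q^{-2}q^{-3}-o(1)$, a contradiction.

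If $P$ and $P'$ are distinct flat points of $\ell$, then $E\subseteq C_P\cap C_{P'}$, and comparing sizes gives equality. So $E$ is a subspace of codimension two. It lies in $C_R$ for all $R\in\ell$, and Lemma \ref{dich} shows that all these points are flat.
\end{proof}

By Lemma \ref{three}, the $q+1$ lines of $\TT$ in a plane that is not full either form a pencil with a flat centre, or no three of them are concurrent. We speak of a \textsl{pencil plane} and an \textsl{oval plane}.

\begin{Le}\label{oval}
Let $\ell\notin\TT$ be a line of an oval plane. Then $|\ell\cap\FF|\in\{0,2\}$ if $q$ is odd, and $|\ell\cap\FF|\in\{1,q+1\}$ if $q$ is even.
\end{Le}
\begin{proof}
We work inside the plane. Each line of $\TT$ has exactly one point that lies on no second line of $\TT$. A flat point lies on exactly one line of $\TT$, so by Lemma \ref{one} these $q+1$ points are precisely the flat points. Since $\ell$ meets all $q+1$ lines of $\TT$, we have $|\ell\cap\FF|\equiv q+1\pmod2$.

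If $q$ is odd, each of the $q$ lines outside $\TT$ on a flat point therefore contains another flat point, and hence exactly one. If $q$ is even, the $q+1$ flat points meet every line of the plane, so they form a line.
\end{proof}

We will use the following classical fact. If a set of lines has the property that its lines on each point fill a hyperplane or the whole space, then it is the set of totally isotropic lines of an alternating form. Indeed, the points of the second kind form a subspace, and on the quotient we obtain a null polarity. In particular, if all points are flat, then $N$ is even and $\TT$ is symplectic. In the remaining two lemmas we assume that some point is not flat.

\begin{Le}
If $q$ is odd, then $N$ is even and $\TT$ is orthogonal.
\end{Le}
\begin{proof}
Suppose that $\ell\notin\TT$ and $|\ell\cap\FF|\notin\{0,2\}$. Then all planes on $\ell$ are pencil planes. Assume that $R\in\ell$ is not flat. In $V/R$, every line on the point $\ell/R$ has exactly one point of $C_R/R$. By Lemma \ref{three}, the $q+1$ points of $C_R/R$ in a plane on $\ell/R$ form a line or an oval. For odd $q$ the tangents of an oval are not all concurrent, so these points always form a line. Then $C_R$ is a subspace and $R$ is flat, a contradiction. Hence $\ell\subseteq\FF$. But then in each plane on $\ell$ all lines of $\TT$ have two flat points, and Lemma \ref{one} shows that all points are flat. This is again a contradiction.

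Thus the lines of $\TT$ meet $\FF$ in $1$ or $q+1$ points, and all other lines meet $\FF$ in $0$ or $2$ points. At each point of $\FF$ the lines of the first kind fill a hyperplane. So $\FF$ is a non-degenerate quadratic set. It contains a line, since it meets every line of a full plane in $1$ or $q+1$ points. By Buekenhout's theorem \cite{Buekenhout}, such a set is a non-singular quadric. For $R\notin\FF$, the non-singular quadric $\FF\cap R^\perp$ has $[N-2]$ points by (C2). So it is parabolic and $N$ is even.
\end{proof}

\begin{Le}
If $q$ is even, then $N$ is even and $\TT$ is parabolic.
\end{Le}
\begin{proof}
Suppose that a line $\ell$ contains two flat points $P,P'$ and a point $R$ that is not flat. Then $\ell\notin\TT$, and all planes on $\ell$ are pencil planes. Every point $Z$ of $C_P\cap C_{P'}$ is the centre of the plane $\gen{\ell,Z}$, so it lies in $C_R$. This contradicts Lemma \ref{dich}. Hence $\FF$ is the point set of a subspace $H$.

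Let $e\in V\setminus H$. By Lemma \ref{one} we have $C_{\gen e}\subseteq H\oplus\gen e$. Since $C_{\gen e}$ has $q^{N-1}$ vectors and is not a hyperplane, $V=H\oplus\gen e$. The lines of $\TT$ in $H$ are the totally isotropic lines of an alternating form $b$ on $H$. Its radical $H_0$ consists of the points $P$ with $C_P=H$, so $\dim H_0\le1$. For $x\in H\setminus H_0$ there is a unique $g(x)\in\F_q$ with
\begin{equation}\label{gdef}
C_{\gen x}=\{\lambda e+y:\ y\in H,\ b(x,y)=\lambda g(x)\},
\end{equation}
and $g$ is homogeneous of degree one. Put $g(0)=0$.

If $x$ and $x'$ are orthogonal and independent modulo $H_0$, then the second part of Lemma \ref{one} gives $g(x+x')=g(x)+g(x')$. For $x_0\in H_0$ it follows that $g(x+x_0)+g(x')=g(x)+g(x'+x_0)$. Any two vectors of $H\setminus H_0$ have a common partner $x'$ of this kind, so $g(x+x_0)+g(x)$ does not depend on $x\in H\setminus H_0$. We call this value $g(x_0)$. Now $g$ is homogeneous on $H$ and additive on all orthogonal pairs.

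Put $\psi(x,y)=g(x+y)+g(x)+g(y)$. This value does not change if we add to one of the arguments a vector orthogonal to both. If $b(x,y)=b(x',y')$ and $\gen{x,y}\perp\gen{x',y'}$, we therefore get
\[
\psi(x,y)=\psi(x+x',y)=\psi(x+x',y')=\psi(x',y').
\]
As $N$ is large, any two pairs with the same value of $b$ are orthogonal to a third such pair. So $\psi(x,y)$ depends only on $b(x,y)$. By homogeneity, $\psi^2=\kappa b$ for some $\kappa\in\F_q$. Thus $Q=g^2$ is a quadratic form with polar form $\kappa b$.

The $[N-2]$ lines of $\TT$ on $\gen e$ correspond to the points outside $H_0$ on which $Q$ vanishes. In particular $g\ne0$. If $\kappa=0$, then $g$ is linear and $C_{\gen e}$ lies in a hyperplane, which is not the case. So $\kappa\ne0$, and after dividing both $b$ and $g$ by $\kappa$ we may assume that $\kappa=1$.

If $H_0=0$, the number of these points is $[N-2]\pm q^{(N-3)/2}$. If $H_0$ is a point on which $Q$ vanishes, it is $[N-2]\pm q^{(N-2)/2}-1$. Hence $H_0$ is a point on which $Q$ does not vanish. So $Q$ is parabolic and $N$ is even, and (\ref{gdef}) shows that $\TT$ is the complex of Example \ref{ExPar}.
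\end{proof}

This proves Theorem \ref{Cx}, and with it Theorem \ref{Main}.

\section{Final Comments}

For planes in large dimension, Theorem \ref{Main} and \cite{Ihringer} describe all intriguing sets that are not $2$-designs. We close with the problems that our arguments leave open.

\begin{itemize}
\item Let $k\ge4$ and let $N$ be large. Does every intriguing set for $\lambda_{k-1}$ come from a $q$-Steiner system, up to complementation? We have shown this only for sparse sets. The obvious analogue of the symplectic complex would need an alternating $(k-1)$-linear form without singular $(k-2)$-spaces, and Draisma and Shaw \cite{DS} proved that there is none over a finite field.
\item Can $N_0$ be chosen independently of $q$? Some bound on $N$ is needed in Theorem \ref{Main}, as the examples in $J_2(6,3)$ from \cite{Mogilnykh} show.
\item For even $q$, is there a line spread disjoint from a quasi-linear complex? This decides whether case (c) of Theorem \ref{Main} occurs in characteristic two.
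\end{itemize}

\end{document}
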